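\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\A}{\mathbb{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\disc}{\mathrm{disc}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\ssc}{\mathrm{sc}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

\begin{document}
\title{Multiplicity formula and singular highest weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a discrete series representation of regular highest weight, the stable trace formula gives a closed expression for its automorphic multiplicity and for the traces of Hecke operators. We prove that regularity at a single real place of each $\Q$-simple factor is enough. We also prove a converse for simply connected groups, apart from unitary groups over noncommutative division algebras. It gives the exact range of the formula for absolutely simple groups over $\Q$, and the exact set of admissible highest weights for simply laced groups over any totally real field.
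\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a connected reductive group over $\Q$ such that $G(\R)$ has a maximal torus which is compact modulo the split component $A_G(\R)$. Let $\pi$ be a discrete series representation of $G(\R)$. We write $R_{\disc}$ for the discrete automorphic spectrum of $G$ on which $A_G(\R)^0$ acts as it does on $\pi$. A Hecke operator $h\in\mathcal H(G(\A_{\fin}))$ acts on $\Hom_{G(\R)}(\pi,R_{\disc})$ by an operator $R_{\disc}(\pi,h)$ of finite rank. If $h$ is the idempotent of an open compact subgroup $K_0$, its trace is the multiplicity $m_{\disc}(\pi,K_0)$.

The first formulas for such numbers are those of Selberg \cite{Se} for $SL_2$ and of Langlands \cite{L} for compact quotients. Arthur \cite{A2} computed their sum over the $L$-packet $\Pi_{\disc}(\mu)$ of a regular highest weight $\mu$. For a single $\pi\in\Pi_{\disc}(\mu)$, a formula was conjectured by Spallone and Wakatsuki \cite{Sp} and obtained by Peng \cite{P}. It has two parts. The first evaluates the invariant trace formula $I$ at a pseudo-coefficient $f_\pi$:
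\begin{equation}\label{eq:geo}
I(f_\pi h)=\sum_{G',\phi'}\iota(G,G')\sum_{M'}(-1)^{\dim(A_{M'}/A_{G'})}\frac{|W_0^{M'}|}{|W_0^{G'}|}
\sum_{\delta}P_{\phi'}(M')\,S\Phi_{M'}(\phi',\delta)\,(h_M)^{M'}(\delta).
\end{equation}
The sums run over the elliptic endoscopic groups, their parameters above that of $\pi$, their Levi subgroups, and stable semisimple classes. The last three factors are a constant, a stable discrete series character and a stable orbital integral. This part does not need $\mu$ to be regular. The second part, which is proved for regular $\mu$, is
\begin{equation}\label{eq:mf}
\tr R_{\disc}(\pi,h)=I(f_\pi h)\qquad\text{for all }h\in\mathcal H(G(\A_{\fin})).
\end{equation}
We say that \emph{the multiplicity formula holds for $\pi$} if \eqref{eq:mf} is true. Our results concern \eqref{eq:mf}, so they are independent of the normalization of the terms in \eqref{eq:geo}.

Let $\lambda=\mu+\rho$ be the Harish-Chandra parameter of $\pi$, and put
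\[\Sigma(\lambda)=\{\alpha:\langle\lambda,\alpha^\vee\rangle=1\}.\]
These are the simple roots, for the chamber of $\lambda$, which are orthogonal to $\mu$. Dalal, using an argument of Vogan, showed that \eqref{eq:mf} holds if all roots in $\Sigma(\lambda)$ are compact \cite[\S\S2.2, 3.1]{D}; compare Williams \cite{Wi} for compact quotients. He also showed that in every other case $f_\pi$ has nonzero trace on a non-tempered unitary representation. Any further extension must therefore be global. Our main theorem is such an extension.

\begin{theorem}\label{thm:main}
Write $G_{\ssc}=\prod_i\Res_{F_i/\Q}G_i$ with $G_i$ absolutely almost simple. Suppose that for each $i$ one of the following conditions holds:
\begin{enumerate}
\item[(a)] the roots of the $i$-th factor which lie in $\Sigma(\lambda)$ are compact;
\item[(b)] the highest weight $\mu$ is regular at one real place of $F_i$.
\end{enumerate}
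Then the multiplicity formula holds for $\pi$. Thus $\tr R_{\disc}(\pi,h)$ and $m_{\disc}(\pi,K_0)$ are given by \eqref{eq:geo}.
\end{theorem}

In case (b) the weight is arbitrary at the other places, and the group may be compact at the regular place. For instance, $\mu$ may be zero at a noncompact place, and then no member of $\Pi_{\disc}(\mu)$ satisfies (a). Case (b) comes from the following result.

\begin{theorem}\label{thm:temp}
Let $G$ be a simply connected, absolutely almost simple group over a totally real field $F$, such that $G_\infty=G(F\otimes\R)$ has a compact maximal torus. Let $\mu$ be a highest weight which is regular at one real place. Then every discrete automorphic representation of $G$ with infinitesimal character $\mu+\rho$ lies in the discrete series at all real places.
\end{theorem}

This is predicted by Arthur's conjectures. For the classical groups covered by the endoscopic classification it can be read from \cite{A5,AMR,T}. Our proof uses no classification, and it applies to all inner forms, to spin and triality groups, and to exceptional groups.

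It is natural to ask whether the hypothesis of Theorem \ref{thm:main} can be weakened further. In two broad cases it cannot.

\begin{theorem}\label{thm:conv}
Let $G$ and $F$ be as in Theorem \ref{thm:temp}, with $G_\infty$ noncompact. If $G$ has type $A_n$ with $n\ge2$, assume that it is the special unitary group of a Hermitian space over a CM field.
\begin{enumerate}
\item If $F=\Q$, the multiplicity formula holds for $\pi$ if and only if every root in $\Sigma(\lambda)$ is compact.
\item If $G$ is simply laced, the multiplicity formula for $\Res_{F/\Q}G$ holds for all $\pi\in\Pi_{\disc}(\mu)$ if and only if $\mu$ is regular at some real place.
\end{enumerate}
\end{theorem}

Some restriction in type $A$ is needed. For the unitary group of a cubic division algebra, the only non-tempered cohomological automorphic representations are characters \cite[\S14.6]{R}. We do not determine the exact range for the excluded groups of type $A$. For $F\ne\Q$, we do not determine it for groups with two root lengths, or for each member of a packet separately; Proposition \ref{prop:fail} gives only a sufficient condition for failure there.

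The proof of Theorem \ref{thm:temp} alternates two operations. Conjugating the coefficients of interior cohomology by $\Aut(\C)$, as Clozel does for $GL_n$ in \cite{C}, moves the regular place without changing the group. The stable trace formula changes the real form at a regular place without changing the weight. In this way we reach a form which is compact or Hermitian at every real place, where the rationality of the K\"ahler classes gives the result.

For Theorem \ref{thm:conv} we isolate the endoscopic group defined by the central element of a root $SL_2$ in $\wh G$. This choice is suggested by Arthur's conjectures, and the analogous groups govern the growth of cohomology of unitary groups in \cite{GG}. The use of Euler--Poincar\'e functions to remove endoscopic terms is due to Kottwitz \cite{K2}.

Like \cite{P}, we rely on the stabilization of the trace formula \cite{A4,MW}, and hence on the fundamental lemmas \cite{N,Ha,CL,HD}. The classification for symplectic groups \cite{A5,AG} enters only in Theorem \ref{thm:conv}(1), for long roots in types $B$, $C$ and $F_4$.

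Section \ref{sec:pre} collects facts on real groups and $K$-groups. Section \ref{sec:st} treats the endoscopic terms of the trace formula, and Section \ref{sec:conj} the action of $\Aut(\C)$. Theorems \ref{thm:main} and \ref{thm:temp} are proved in Section \ref{sec:mf}. Sections \ref{sec:end} and \ref{sec:cusp} prepare the real and the finite places for the proof of Theorem \ref{thm:conv}, which is given in Section \ref{sec:nec}.

\section{Preliminaries on real groups and $K$-groups}\label{sec:pre}

\subsection{Notation}
The field $F$ is totally real and $\A$ is its ring of ad\`eles. The letters $v,w$ denote real places, and $p$ denotes a finite place. We put $G_v=G(F_v)$ and $G_\infty=\prod_vG_v$. Roots and the Weyl group $W=\prod_vW_v$ of $G_\infty$ refer to a maximal torus $T$ which is compact modulo the center. We set $\varepsilon(\alpha)=1$ if $\alpha$ is compact and $\varepsilon(\alpha)=-1$ otherwise. The parameter $\lambda$ is always regular and integral. We have $\Sigma(\lambda)=\coprod_v\Sigma_v(\lambda)$, and $\mu$ is regular at $v$ exactly when $\Sigma_v(\lambda)$ is empty. Pseudo-coefficients are those of \cite{CD}.

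\subsection{Representations with cohomology}
Let $G$ be simply connected, so that $G_\infty$ is connected. Let $K_\infty\supset T$ be a maximal compact subgroup, $\mathfrak g=\mathfrak k\oplus\mathfrak p$ the complexified Cartan decomposition, and $q(G)=\frac12\dim\mathfrak p$. Let $V$ be the finite dimensional representation with infinitesimal character $\lambda$, and $\pi(\lambda)$ the discrete series with parameter $\lambda$.

A subset $I\subset\Sigma(\lambda)$ defines a parabolic subalgebra $\mathfrak q$, which contains the Borel subalgebra of $\lambda$ and whose Levi subgroup $L$ has simple roots $I$. We write $A(\lambda,I)$ for the module $A_{\mathfrak q}(\mu)$. It equals $A(u\lambda,uI)$ if $u$ lies in the Weyl group of $L$ or of $K_\infty$. The following facts are known; see \cite{VZ,SR}, \cite[II.3.1]{BW} and \cite[Theorem 8.2]{AJ}.

\begin{proposition}\label{prop:real}
\begin{enumerate}
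\item The irreducible unitary representations with infinitesimal character $\lambda$ are the $A(\lambda',I)$ with $\lambda'\in W\lambda$ and $I\subset\Sigma(\lambda')$. If all roots in $I$ are compact, then $A(\lambda',I)=\pi(\lambda')$. Otherwise $A(\lambda',I)$ is not tempered.
\item For $\tau=A(\lambda',I)$ we have
$H^i(\mathfrak g,K_\infty;\tau\otimes V^*)=\Hom_{K_\infty}(\wedge^i\mathfrak p,\tau\otimes V^*)$.
The lowest and highest degrees in which this is nonzero are $q(G)\mp q(L)$.
\item On the regular elements of $T$, the character of $A(\lambda',I)$ is $(-1)^{q(L)}$ times the sum of the characters of the distinct $\pi(u\lambda')$, $u\in W_L$.
\end{enumerate}
\end{proposition}

By (3), an irreducible unitary $\tau$ with $\tr\tau(f_{\pi(\lambda)})\neq0$ is of the form $A(\lambda,I)$ with $I\subset\Sigma(\lambda)$.

\subsection{$K$-groups}
Let $G$ be as in Theorem \ref{thm:temp}. Then $H^1(F_p,G)$ is trivial and $H^1(F,G)=\prod_vH^1(F_v,G)$ \cite[Theorems 6.4 and 6.6]{PR}. A class $x=(x_v)$ defines an inner twist $G^x$ which agrees with $G$ at all finite places. The groups $G^x$ are the components of the $K$-group of $G$.

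\begin{lemma}\label{lem:herm}
There is a class $x$ such that every $G^x_v$ is compact or of Hermitian type.
\end{lemma}
\begin{proof}
Fix $v$. There is a coweight $\varpi$ with $\varepsilon(\alpha)=(-1)^{\langle\alpha,\varpi\rangle}$ for all roots of $G_v$. For $\eta$ in the coroot lattice, the element $\eta(-1)$ of the compact torus is a cocycle, and twisting by it replaces $\varpi$ by $\varpi+\eta$. We can choose $\eta$ so that $\varpi+\eta$ is zero or minuscule. In the first case the twist is compact. In the second case $\mathfrak k$ is the centralizer of $\varpi+\eta$, so the twist is Hermitian.
\end{proof}

\section{The discrete part of the stable trace formula}\label{sec:st}

For a reductive group $H$, let $I^H_\nu$ be the part of the discrete terms of the trace formula which has infinitesimal character $\nu$. The stabilization (\cite{A4}, \cite[X.8]{MW}) states that
\begin{equation}\label{eq:stab}
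I^G_\lambda(f)=\sum_{H\in\mathcal E_{\mathrm{ell}}(G)}\iota(G,H)\sum_{\nu\mapsto\lambda}S^H_\nu(f^H),
\end{equation}
where each $S^H_\nu$ is stable. The same identity holds for every reductive group, and for quasisplit groups it defines $S$ inductively. We suppress the auxiliary central extensions and central characters, and we choose all $L$-embeddings to be bounded. If the finite part of the test function is fixed, $I^H_\nu$ and $S^H_\nu$ are finite linear combinations of irreducible characters of $H_\infty$ with infinitesimal character $\nu$.

\begin{lemma}\label{lem:disc}
If $\nu$ is regular, then $I^H_\nu$ is the trace on the part of the discrete spectrum with infinitesimal character $\nu$. For a discrete series $\pi$ with infinitesimal character $\lambda$,
\begin{equation}\label{eq:spec}
I(f_\pi h)=I^G_\lambda(f_\pi h)=\sum_\tau\tr\tau(f_\pi)\,\tr R_{\disc}(\tau,h).
\end{equation}
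\end{lemma}
\begin{proof}
We follow \cite[\S3]{A2}. Every other discrete term comes from a representation of a proper Levi subgroup $M$ which is fixed by a nontrivial element of $W(M)$. Its infinitesimal character is therefore singular. Since $f_\pi$ is cuspidal, $I(f_\pi h)$ equals its discrete part \cite[Theorem 7.1]{A1}. Finally, $f_\pi$ has trace zero on representations whose infinitesimal character is not $\lambda$.
\end{proof}

\begin{lemma}\label{lem:res}
Suppose that $\tau$ is the archimedean component of a discrete automorphic representation of $H$. Then every irreducible constituent of its pullback to $H_{\ssc,\infty}$ occurs in the discrete spectrum of $H_{\ssc}$.
\end{lemma}
\begin{proof}
Square integrable automorphic forms on $H$ pull back to square integrable automorphic forms on $H_{\ssc}$. By real approximation, $H(\A)=H(F)H_\infty^0H(\A_{\fin})$. So a nonzero form in the given constituent has a translate under $H(\A_{\fin})$ whose pullback is nonzero.
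\end{proof}

We shall prove Theorem \ref{thm:temp} by induction on the dimension of $G$ over $F$, for all totally real fields at once.

\begin{proposition}\label{prop:end}
Let $G$ and $\lambda=\mu+\rho$ be as in Theorem \ref{thm:temp}, and assume that theorem for groups of smaller dimension. Fix $h$. Then the contribution of each $H\neq G^*$ to $I^G_\lambda(f_\infty h)$ in \eqref{eq:stab} is, as a function of $f_\infty$, a linear combination of tempered characters.
\end{proposition}
\begin{proof}
Let $H$ be any group reached from $G$ by a chain of proper elliptic endoscopic groups, and let $\nu$ lie above $\lambda$. Over $F\otimes\R$, a maximal torus $T_H$ of $H$ maps onto a maximal torus $T^*$ of $G^*$, and coroots of $H$ map to coroots of $G^*$. Let $c$ denote the Galois action of complex conjugation on character groups, extended linearly. We have $\nu=\lambda'+\nu_0$, where $\lambda'\in X^*(T^*)$ represents $\lambda$ and $\nu_0$ is orthogonal to the coroots of $H$. Since the $L$-embeddings are bounded, $-c\bar\nu_0=\nu_0$. In particular $\nu$ is regular and integral on coroots. If $\mu$ is regular at $w$, then no coroot of $H$ above $w$ takes the value $1$ on $\nu$.

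Suppose that $H_\infty$ has a unitary representation with infinitesimal character $\nu$. Then $-c\bar\nu=u\nu$ for some $u\in W_H$, so $-c\lambda'=u\lambda'$. As $G_\infty$ has a compact maximal torus, $-c$ acts on $X^*(T^*)$ by an element of $W$. The regularity of $\lambda'$ gives $-c=u$. Hence $H_{\ssc,\infty}$ has a compact maximal torus.

The simple factors of $H_{\ssc}$ therefore come from groups over totally real fields which satisfy the hypotheses of Theorem \ref{thm:temp} and have smaller dimension. By Lemmas \ref{lem:disc} and \ref{lem:res}, $I^H_\nu$ involves only tempered characters of $H_\infty$.

The transfer of a stable combination of tempered characters is a combination of tempered characters \cite{Sh}. By \eqref{eq:stab} and induction on the number of roots of $H$, the distribution $S^H_\nu$ also involves only tempered characters. One more transfer gives the proposition.
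\end{proof}

\section{Conjugation of the coefficients}\label{sec:conj}

In this section $G$ and $\lambda$ are as in Theorem \ref{thm:temp}, and $\mu$ is regular at $w$. We call the pair $(G,\lambda)$ \emph{tempered} if the conclusion of that theorem holds.

\begin{lemma}\label{lem:cusp}
A discrete automorphic representation $\Pi$ with infinitesimal character $\lambda$ is cuspidal.
\end{lemma}
\begin{proof}
By Proposition \ref{prop:real}, $\Pi_w$ is a discrete series. We apply Wallach's argument \cite{Wa} at this one place. Suppose that $\Pi$ has a nonzero constant term along a maximal parabolic subgroup $P=MN$ over $F$, and let $\chi$ be one of its normalized central exponents. This is a quasi-character of $A_M(F)\backslash A_M(\A)$, and $A_M$ has dimension one. So $|\chi|=\delta_P^t$ with the same real $t$ at every place. Square integrability gives $t<0$. But $\chi_w$ is an exponent of $\Pi_w/\mathfrak n_w\Pi_w$, so temperedness gives $t\geq0$.
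\end{proof}

For a neat open compact subgroup $K$, put $S_K=G(F)\backslash G(\A)/K_\infty K$. Let $H^*_!(S_K,V^*)$ be the image of compactly supported cohomology in ordinary cohomology. It contains the cuspidal cohomology \cite{B}. It is contained in the image of the $L^2$-cohomology, which comes from the discrete spectrum \cite{BC}. By Lemma \ref{lem:cusp},
\begin{equation}\label{eq:int}
H^*_!(S_K,V^*)=\bigoplus_\Pi m_{\disc}(\Pi)\,\Pi_{\fin}^K\otimes\bigotimes_vH^*(\mathfrak g_v,K_v;\Pi_v\otimes V_v^*).
\end{equation}

Let $\sigma\in\Aut(\C)$. The representation ${}^\sigma V=V\otimes_{\C,\sigma}\C$ of $G(F)$ is again algebraic, and its factor at the embedding $\sigma\circ v$ is the conjugate of $V_v$. Denote its infinitesimal character by ${}^\sigma\lambda$. Its highest weight is regular at $\sigma\circ w$, so \eqref{eq:int} applies to it too. Change of coefficients gives $\sigma$-linear isomorphisms
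\begin{equation}\label{eq:sigma}
H^i_!(S_K,V^*)\simeq H^i_!(S_K,{}^\sigma V^*),
\end{equation}
which commute with cup product by classes in $H^*(S_K,\Q)$. Note that $\sigma\circ w$ can be any real place.

\begin{proposition}\label{prop:conj}
\begin{enumerate}
\item The pair $(G,\lambda)$ is tempered if and only if $(G,{}^\sigma\lambda)$ is tempered.
\item If every $G_v$ is compact or Hermitian, then $(G,\lambda)$ is tempered.
\end{enumerate}
\end{proposition}
\begin{proof}
By \eqref{eq:int} and Proposition \ref{prop:real}, the pair is tempered if and only if $H^i_!(S_K,V^*)=0$ for all $K$ and all $i\neq q(G)$. So (1) follows from \eqref{eq:sigma}.

For (2), suppose that some $\Pi_v$ is not a discrete series. Then $G_v$ is Hermitian. Let $\omega_v\in H^2(S_K,\Q)$ be the first Chern class of the summand of the tangent bundle which belongs to $v$. It is represented by a nonzero multiple of the invariant K\"ahler form of $G_v/K_v$, so it acts on \eqref{eq:int} through the factor at $v$. Exterior product with this form is injective on $\wedge^i\mathfrak p_v^*$ for $i<q(G_v)$. By Proposition \ref{prop:real}(2), $\omega_v$ acts nontrivially on $H^*_!(S_K,V^*)$ for small $K$.

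Now choose $\sigma$ with $\sigma\circ w=v$. In the decomposition \eqref{eq:int} for ${}^\sigma V$, every representation is a discrete series at $v$, so the factor at $v$ is concentrated in one degree. Hence $\omega_v$ acts by zero on $H^*_!(S_K,{}^\sigma V^*)$. This contradicts \eqref{eq:sigma}.
\end{proof}

\section{Multiplicity formula of discrete series}\label{sec:mf}

\begin{proposition}\label{prop:move}
Assume Theorem \ref{thm:temp} for groups of smaller dimension than $G$. Suppose that $\mu$ is regular at $w$, and that $x,y\in H^1(F,G)$ differ only at $w$. Then $(G^x,\lambda)$ is tempered if and only if $(G^y,\lambda)$ is tempered.
\end{proposition}
\begin{proof}
Let $\Pi$ be a discrete automorphic representation of $G^x$ with infinitesimal character $\lambda$, and suppose that $\Pi_\infty$ is not tempered. Then $\Pi_w$ is a discrete series, and $\Pi_v$ is non-tempered for some $v\neq w$.

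For each real $v\ne w$, choose $f_v$ with trace $1$ on $\Pi_v$ and trace $0$ on the finitely many other irreducible representations with the same infinitesimal character. Let $h$ be the characteristic function of an open compact subgroup which fixes a nonzero vector of $\Pi$. Put $f^w=h\prod_{v\neq w}f_v$. We regard $f^w$ as a function on both groups. Let $f_w^x$ be the sum of the pseudo-coefficients of the discrete series of $G^x_w$ with infinitesimal character $\lambda_w$. By Lemma \ref{lem:disc} and Proposition \ref{prop:real}(1),
\[I^{G^x}_\lambda(f^x_wf^w)>0.\]

The stable orbital integrals of $f_w^x$ vanish off the elliptic set. On that set they are a nonzero multiple of the character of $V_w^*$. So a suitable multiple $f_w^y$ of the analogous function on $G^y_w$ has the same transfer to $G^*_w$.

Both test functions vanish on all tempered characters at infinity with infinitesimal character $\lambda$. By Proposition \ref{prop:end}, only $G^*$ contributes to \eqref{eq:stab}, and so
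\[I^{G^y}_\lambda(f^y_wf^w)=S^{G^*}_\lambda\big((f^x_wf^w)^{G^*}\big)=I^{G^x}_\lambda(f^x_wf^w)\neq0.\]
Thus $G^y$ has a discrete automorphic representation with infinitesimal character $\lambda$ which agrees with $\Pi$ at the real places other than $w$. The proposition follows by symmetry.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:temp}]
Let $x$ and $y$ differ at a single real place $v$. Choose $\sigma$ such that the highest weight of ${}^\sigma V$ is regular at $v$. By Propositions \ref{prop:conj}(1) and \ref{prop:move}, if one of the pairs
\[(G^x,\lambda),\quad(G^x,{}^\sigma\lambda),\quad(G^y,{}^\sigma\lambda),\quad(G^y,\lambda)\]
is tempered, then all of them are. Since $H^1(F,G)=\prod_vH^1(F_v,G)$, the temperedness of $(G^x,\lambda)$ is independent of $x$. It holds for one $x$, by Lemma \ref{lem:herm} and Proposition \ref{prop:conj}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
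The fields $F_i$ are totally real, since $G_{\ssc}(\R)$ has a compact maximal torus. Let $\tau$ contribute to \eqref{eq:spec}. Then $\pi$ occurs in the expansion of $\tau$ in standard characters, so $e^\lambda$ occurs in the Weyl numerator of $\tau$ on $T$. Hence the pullback of $\tau$ to $G_{\ssc}(\R)$ has a constituent $\bigotimes_i\tau_i$ with $\tau_i=A(\lambda_i,I_i)$ and $I_i\subset\Sigma(\lambda_i)$.

In case (a), $\tau_i$ is a discrete series by Proposition \ref{prop:real}(1). In case (b), it is a discrete series by Lemma \ref{lem:res} and Theorem \ref{thm:temp}. So $\tau$ is square integrable modulo the center. As $\tr\tau(f_\pi)\ne0$, we get $\tau=\pi$, and \eqref{eq:spec} becomes \eqref{eq:mf}.
\end{proof}

\section{The endoscopic group of a root}\label{sec:end}

From now on $G$ is as in Theorem \ref{thm:conv} and $\pi=\pi(\lambda)$. Choose a function $g$ on $G_\infty$ such that
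\[\tr\tau(g)=\tr\tau(f_\pi)-\delta_{\tau,\pi}\]
for all irreducible $\tau$ with infinitesimal character $\lambda$. By \eqref{eq:spec},
\begin{equation}\label{eq:defect}
I(f_\pi h)-\tr R_{\disc}(\pi,h)=I^G_\lambda(gh).
\end{equation}
Fix a root length. Let $\mathcal B$ be the set of families $\beta=(\beta_v)$ in which each $\beta_v\in\Sigma_v(\lambda)$ has this length. We assume that $\mathcal B$ is not empty, and we put
\begin{equation}\label{eq:e}
e(\beta)=\prod_v\varepsilon(\beta_v)-\prod_v\frac{1+\varepsilon(\beta_v)}2.
\end{equation}

\subsection{The endoscopic datum}
Let $\alpha$ be the dominant root of the chosen length. We view it as a cocharacter of the adjoint group $\wh G$, and we put $s=\alpha(-1)$.

Let $\gamma\mapsto\gamma_*$ be the Galois action on the based root datum, and let $W_G$ be the absolute Weyl group of $G$. If $-1\notin W_G$, let $E$ be the splitting field of $G^*$, which is a quadratic CM extension of $F$, and put $\gamma_T=\omega_{E/F}(\gamma)$. If $-1\in W_G$, let $E$ be any quadratic CM extension, and put $\gamma_T=\omega_{E/F}(\gamma)\gamma_*$. In both cases $\gamma_T\in W_G\gamma_*$ and $\gamma_T\alpha=\pm\alpha$, and complex conjugations act by $-1$. This action fixes $s$, so it defines an elliptic endoscopic datum $H$, and $H_\infty$ has a compact maximal torus. No central extension is needed, since $G$ is simply connected.

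The roots of $H$ are the roots $\delta$ with $\langle\alpha,\delta^\vee\rangle$ even. Let $J$ be the simple factor of $H$ which contains $\alpha$. It is defined over $F$ and split of type $C_m$, and $\alpha$ is long in it. For a long root of $B_n$, $C_n$ or $F_4$ we have $m=2$, $n$ or $4$ respectively. In all other cases $m=1$. Let $J'$ be the identity component of the centralizer of $J$ in $H$. We have a central isogeny
\[j:\wt H=Sp_{2m}\times J'\longrightarrow H,\]
whose kernel $C$ has order at most $2$. For a long root of $F_4$, the group $J'$ is trivial. In all other cases the roots of $J$ form a Levi subsystem for $G$. Then $J$ is simply connected, and $C\to J'$ is injective.

Let $\Omega$ be the group of components of the centralizer of $s$ in $\wh G$. It embeds in the $2$-torsion of $Z(\wh G_{\ssc})$. The endoscopic data with the element $s$ are classified by $H^1(F,\Omega)$, and the outer automorphisms of our datum are the Galois invariants in $\Omega$. The same holds over $F_p$, where we write $\Omega_p$ for the invariants.

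No nontrivial element of $\Omega$ preserves $J$. Indeed, such an element would have a representative in $W_G$ which fixes $\alpha$. The stabilizer of $\alpha$ is generated by the reflections in the roots orthogonal to $\alpha$, and these are roots of $H$.

We call $p$ \emph{elliptic} if the connected center of $H$ is anisotropic over $F_p$. Unless $G$ has type $A_n$ with $n\geq2$, the group $H$ is semisimple and every $p$ is elliptic. In that remaining case $H=S(U_2\times U_{n-1})$, and $p$ is elliptic if it does not split in $E$. Our hypothesis makes $G$ split at the other finite places. The $L$-embedding is defined by a Hecke character of $E$ which extends $\omega_{E/F}$, and we choose this character to be unramified at the split places. Thus in all cases the ramified places are elliptic.

\subsection{The transfer at the real places}
Let $\mathcal N$ be the set of infinitesimal characters of $H_\infty$ above $\lambda$. Each $\nu\in\mathcal N$ belongs to a unique packet of discrete series. Let $D_\nu$ be the stable character of this packet.

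We take $\nu$ dominant for $H$. Up to a central shift, it is then $u\lambda$ for a unique $u\in W$. Let $\alpha_0$ be the long simple root of $J$, and let $\mathcal N_1$ be the set of $\nu$ with $\langle\nu,\alpha_0^\vee\rangle=1$ at every real place. For $\nu\in\mathcal N_1$ put $\beta(\nu)=(u_v^{-1}\alpha_0)_v\in\mathcal B$. The map $\nu\mapsto\beta(\nu)$ is onto, because $W_v$ is transitive on the roots of a given length. If $m=1$ it is bijective, because the stabilizer of $\alpha_0$ is the Weyl group of $J'$.

For $\nu\in\mathcal N_1$, let $\Theta_\nu$ be the sum of the characters in the Adams--Johnson packet of $H_\infty$ whose Levi subgroup has the single simple root $\alpha_0$ at each place. The long roots of $Sp_{2m}(\R)$ are noncompact. So $\Theta_\nu$ is stable \cite{AJ}, and it equals $(-1)^{[F:\Q]}D_\nu$ on the elliptic set.

\begin{lemma}\label{lem:arch}
We have $g^H(D_\nu)=0$ for $\nu\in\mathcal N$. There is a constant $\kappa\ne0$ such that $g^H(\Theta_\nu)=\kappa\,e(\beta(\nu))$ for all $\nu\in\mathcal N_1$.
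\end{lemma}
\begin{proof}
The transfer of $D_\nu$ is a combination of discrete series characters, and $g$ vanishes on these.

Put $\beta=\beta(\nu)$. By \cite[Theorem 2.21]{AJ}, the transfer of $\Theta_\nu$ is a combination of the characters of the modules $A(u\lambda,u\beta)$, $u\in W$. By Proposition \ref{prop:real}(3), the only one with nonzero trace on $f_\pi$ is $A(\lambda,\beta)$. If all $\beta_v$ are compact, this module is $\pi$, and $g^H(\Theta_\nu)=0=e(\beta)$. Otherwise $\pi$ is not in the packet. Since $f_\pi$ is cuspidal, we then have
\[g^H(\Theta_\nu)=f_\pi^H(\Theta_\nu)=(-1)^{[F:\Q]}f_\pi^H(D_\nu).\]

We use Shelstad's identities \cite{Sh} in the form of \cite[\S5.6]{Ka}. Up to a nonzero constant independent of $\nu$, the factor of $f^H_\pi(D_\nu)$ at $v$ is the pairing of the endoscopic element with the position of $\pi_v$ relative to a generic discrete series of $G_v^*$. We lift $s$ to $\alpha(-1)=\alpha_0(-1)\in\wh G_{\ssc}$. The parameter $\nu$ identifies this element with $\beta_v(-1)$. So the pairing is $(-1)^{\langle\beta_v,y\rangle}$, where
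\[y\in H^1(\R,T_{\mathrm{ad}})=X_*(T_{\mathrm{ad}})/2X_*(T_{\mathrm{ad}})\]
is the image of the relative position. A root has the same type for the two representations exactly when its pairing with $y$ is even. For a generic discrete series all simple roots are noncompact. Hence the pairing is $-\varepsilon(\beta_v)$, and the lemma follows.
\end{proof}

The pullbacks of $D_\nu$ and $\Theta_\nu$ to $\wt H_\infty$ are products $D^J_\nu\otimes D'_\nu$ and $\Theta^J_\nu\otimes D'_\nu$ of the corresponding stable characters of $Sp_{2m}$ and $J'$. The members of both packets are cohomologically induced from connected groups, so they are invariant under twisting by the characters of $H_\infty/j(\wt H_\infty)$. It follows that Lemma \ref{lem:arch} also holds for $g^H\circ j$ and these pullbacks, with another constant $\kappa$.

\section{Stable cuspidal functions}\label{sec:cusp}

Consider a reductive group whose connected center is anisotropic over $F_p$. A test function at $p$ is \emph{stable cuspidal} if its regular orbital integrals vanish off the elliptic set and are constant on stable classes. Its transfers to proper endoscopic groups vanish. So $I_\nu=S_\nu$ on any global test function with such a component. The Euler--Poincar\'e function is stable cuspidal, is nonzero at $1$, and has trace $1$ on the trivial representation \cite[Theorems 2 and $2'$]{K2}.

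\begin{lemma}\label{lem:limit}
Let $M$ be $H$ or $J'$. Let $K_1\supset K_2\supset\cdots$ be open compact subgroups of $M(\A_{\fin})$, normal in $K_1$, whose intersection contains no conjugate of a nontrivial element of $M(F)$. Let $f_n$ be a $K_n$-bi-invariant function with a stable cuspidal component, and assume that $\|f_n\|_1=O(\vol K_n)$. Then the virtual characters $f_\infty\mapsto I^M_\nu(f_\infty f_n)$ form a bounded sequence, and every limit point is a multiple of the stable discrete series character.
\end{lemma}
\begin{proof}
The coefficient of $\tau$ is at most $\|f_n\|_1\,m_{\disc}(\tau,K_n)$ in absolute value. Savin's theorem \cite{Sa} states that, in a normal tower of congruence subgroups with trivial intersection, the multiplicity of $\tau$ divided by the covolume tends to the formal degree of $\tau$. This limit is zero if $\tau$ is not a discrete series. We apply the theorem to the derived group, on each connected component of the ad\`elic quotient; the center of $M_\infty$ is compact. So the sequence is bounded, and its limit points are combinations of discrete series characters. They are stable, because each term of the sequence is stable.
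\end{proof}

Let $S$ be a nonempty finite set of elliptic places which contains the ramified places. We write $1^S$ for the unit of the unramified Hecke algebra at the finite places outside $S$.

For $p\in S$, multiply the Euler--Poincar\'e function of $J'(F_p)$ by the characteristic function of a small open, closed and stably invariant neighborhood of the unipotent set. The result corresponds, under the exponential map, to a compactly supported function $\varphi_p$ on the Lie algebra. We normalize it by $\varphi_p(0)=1$. Let $r$ be the product of the primes below $S$, and put
\[\phi'_{p,n}(\exp X)=\varphi_p(r^{-n}X),\qquad\phi'_n=\prod_{p\in S}\phi'_{p,n}.\]
These functions are stable cuspidal. Let $\Lambda_p$ be a lattice under which $\varphi_p$ is invariant. For large $n$, the function $\phi'_{p,n}$ is bi-invariant under $\exp(r^n\Lambda_p)$, and it is supported on a bounded number of cosets of this group.

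\begin{lemma}\label{lem:Jprime}
Let $z$ be a central element of $J'(F_S)$, and consider the virtual characters
\[Y_n(f_\infty)=I^{J'}_\nu\big(f_\infty\,\phi'_n(z\,\cdot)\,1^S\big).\]
If $z\notin J'(F)$, then $Y_n\to0$. If $z=1$, then $Y_n\to\kappa'd_\nu D'_\nu$. Here $\kappa'\ne0$ is independent of $\nu$, and $d_\nu$ is the dimension of the algebraic representation of $J'_\infty$ with infinitesimal character $\nu$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:limit}, it is enough to evaluate $Y_n$ at the Euler--Poincar\'e function of this algebraic representation. The value is given by the $L^2$-Lefschetz formula \cite[Theorem 6.1]{A2}, which needs no regularity of the highest weight. The terms of proper Levi subgroups vanish, because $\phi'_n$ is cuspidal. What remains is a combination of semisimple orbital integrals over a fixed finite set of rational classes $\gamma$. For large $n$, only a class with $z\gamma=1$ can contribute. The term $\gamma=1$ is $d_\nu\phi'_n(1)$ times a nonzero volume factor which is independent of $\nu$ and $n$.
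\end{proof}

\begin{lemma}\label{lem:Sp}
Fix $\nu_0\in\mathcal N_1$. If $m\geq2$, assume that $F=\Q$, and that there is an imaginary quadratic field $E_1$ which is unramified outside $S$ and in which no prime of $S$ splits. Then there is a product $\phi=\prod_{p\in S}\phi_p$ of stable cuspidal functions on $Sp_{2m}$ such that, for all $\nu\in\mathcal N$,
\[I^{Sp_{2m}}_\nu(f_\infty\,\phi\,1^S)=a_\nu D^J_\nu(f_\infty)+b_\nu\Theta^J_\nu(f_\infty).\]
The second term is absent unless $\nu\in\mathcal N_1$. We have $b_\nu\geq0$ and $b_{\nu_0}>0$. If $m=1$, then $b_\nu=1$ for all $\nu\in\mathcal N_1$.
\end{lemma}
\begin{proof}
For $m=1$ take the Euler--Poincar\'e functions. By strong approximation, the only contribution which is not a discrete series at infinity is that of the trivial representation. The rest is stable, so it is a multiple of $D^J_\nu$.

Let $m\geq2$, and let $(k_1,\dots,k_{m-1},1)$ be the restriction of $\nu_0$ to $Sp_{2m}$. Let $U$ be the norm one torus of $E_1$. The group $U(\R)\,U(\Q_S)\prod_{p\notin S}U(\Z_p)$ is compact, and it meets $U(\Q)$ in a finite group. So there are automorphic characters $\theta_1,\dots,\theta_{m-1}$ of $U$, unramified outside $S$, such that $\theta_{i,\infty}(z)=z^{k_i}$, and such that the $2m-2$ characters $\theta_{i,p}^{\pm1}$ are distinct for each $p\in S$. Let $\Pi_i$ be the orthogonal dihedral representation of $GL_2$ attached to $\theta_i$, and let $\eta=\omega_{E_1/\Q}^{m-1}$. Then
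\[\psi_0=\eta[3]\boxplus\Pi_1\boxplus\cdots\boxplus\Pi_{m-1}\]
is a discrete global parameter of $Sp_{2m}$ in the sense of \cite{A5}. For $p\in S$, the $\Pi_{i,p}$ are distinct supercuspidal representations.

Exchanging the two copies of $SL_2$ in $\psi_{0,p}$ gives a discrete Langlands parameter. The stable characters of the two parameters correspond, up to sign, under the Aubert involution \cite[\S7.1]{A5}. So they agree up to sign on the elliptic set. Let $\phi_p$ be the sum of the pseudo-coefficients of this discrete packet, scaled so that $\phi_p(\psi_{0,p})=1$. It is stable cuspidal.

By the stable multiplicity formula \cite[Theorem 4.1.2]{A5}, $S_\nu^{Sp_{2m}}(f)$ is the sum of the terms $|\mathcal S_\psi|^{-1}\varepsilon_\psi(s_\psi)f(\psi)$ over the discrete parameters with infinitesimal character $\nu$. Their real components are Adams--Johnson parameters, with the stable characters of Adams and Johnson \cite{AMR,T}. A generic $\psi$ contributes a multiple of $D^J_\nu$.

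Suppose that a non-generic $\psi$ contributes, and let $p\in S$. The stable character of $\psi_p$ is a combination of standard stable characters whose transfers to $GL_{2m+1}$ have the cuspidal support of $\psi_p$ \cite[\S2.2]{A5}. Since $\phi_p(\psi_p)\ne0$, this support is
\[\eta_p|\cdot|,\quad\eta_p,\quad\eta_p|\cdot|^{-1},\quad\Pi_{1,p},\dots,\Pi_{m-1,p}.\]
A summand $\Pi[k]$ of $\psi$ with $k\geq2$ can involve only the first three terms. So $\Pi$ is a character, $k=3$, the other summands are generic, and $\psi_p=\psi_{0,p}$. Then $s_\psi=1$ and $\nu\in\mathcal N_1$. Also $\psi$ is unramified outside $S$. Its contribution is therefore $|\mathcal S_\psi|^{-1}\Theta_\nu^J$. For $\nu=\nu_0$ the parameter $\psi_0$ does contribute.
\end{proof}

\section{Necessity of the regularity condition}\label{sec:nec}

\begin{proposition}\label{prop:fail}
The multiplicity formula fails for $\pi$ in each of the following cases:
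\begin{enumerate}
\item $F=\Q$ and $\mathcal B$ contains a noncompact root;
\item $m=1$ and $\sum_{\nu\in\mathcal N_1}d_\nu\,e(\beta(\nu))\neq0$.
\end{enumerate}
\end{proposition}
\begin{proof}
\emph{Step 1: the set $S$.} We choose $S$ as in Section \ref{sec:cusp}, with two further properties.
\begin{enumerate}
\item[(S1)] An element of $F^\times$ which is a square at the places of $S$, and has even valuation at the other finite places, is a square.
\item[(S2)] A class in $H^1(F,\Omega)$ which is trivial at the places of $S$, and unramified at the other finite places, is trivial.
\end{enumerate}
For an initial choice of $S$, only finitely many classes violate these conditions, and enlarging $S$ creates no new ones. So it is enough to know that a nontrivial class is nontrivial at some elliptic place. For a quadratic character this follows from Chebotarev's theorem, which even gives a place inert in $E$. If $\Omega\simeq(\Z/2\Z)^2$, all finite places are elliptic, and the Galois group acts through a subgroup of $S_3$. This subgroup has cyclic Sylow subgroups, so a locally trivial class is trivial.

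If $m\geq2$, we then choose $E_1$ in which no prime of $S$ splits, and we add its ramified primes to $S$. For a long root of $F_4$ we take instead $S=\{2\}$ and $E_1=\Q(i)$. This is allowed, since $G$ is split at every prime, $H$ is split, and $\Omega$ is trivial.

In case (1), choose $\nu_0$ with $\beta(\nu_0)$ noncompact. In case (2), choose any $\nu_0\in\mathcal N_1$. Let $\phi$ be given by Lemma \ref{lem:Sp}. Let $f_{p,n}$ be the push-forward of $\phi_p\otimes\phi'_{p,n}$ to $H(F_p)$, and put $f_n=\prod_{p\in S}f_{p,n}$. The image of $\wt H(F_p)$ is stably invariant, so $f_{p,n}$ is stable cuspidal.

\smallskip
\emph{Step 2: isolation of $H$.} Transfer maps the cuspidal functions on $G(F_p)$ onto the direct sum, over the elliptic endoscopic data, of the spaces of cuspidal stable orbital integrals which are invariant under outer automorphisms (\cite[Proposition 3.5]{A3}, \cite[I.4.12]{MW}). An element $a\in\Omega_p$ acts by $af=\chi_a\cdot(f\circ a^{-1})$, where $\chi_a$ is a constant multiple of a character. So there is a cuspidal function $h_{p,n}$ whose transfer to $H$ is $\sum_{a\in\Omega_p}af_{p,n}$, and whose transfers to all inequivalent data vanish. Put $h_n=1^S\prod_{p\in S}h_{p,n}$.

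A global datum which contributes to $I_\lambda^G(gh_n)$ is equivalent to $H$ at the places of $S$. It is unramified at the other finite places \cite[Proposition 7.5]{K1}. By (S2) it is equivalent to $H$. By \eqref{eq:stab} and the fundamental lemma, $I^G_\lambda(gh_n)$ is a fixed nonzero multiple of
\begin{equation}\label{eq:suma}
\sum_{a\in\prod_{p\in S}\Omega_p}\ \sum_{\nu\in\mathcal N}I^H_\nu(g^H\cdot af_n\cdot1^S).
\end{equation}

\smallskip
\emph{Step 3: outer automorphisms.} Suppose first that $a$ is the diagonal image of a global outer automorphism. The ad\`elic transfer factor is canonical. So the product of the local actions of $a$ over all places is given by an $F$-automorphism of $H$ and an automorphic character, and it preserves $\sum_\nu S^H_\nu$. The stable orbital integrals of $g^H$ and $1^S$ are invariant, since these functions are transfers. Hence the term of $a$ in \eqref{eq:suma} equals the term of $1$.

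For any other $a=(a_p)$, we apply Lemma \ref{lem:limit} to the groups whose component at $p\in S$ is
\[a_p\,j\big(U_p\times\exp(r^n\Lambda_p)\big),\]
and which are hyperspecial elsewhere. Here $U_p$ is a small open compact subgroup of $Sp_{2m}(F_p)$, and $n$ is large. Suppose that $\gamma\in H(F)$ has a conjugate in the intersection of these groups. Then $\gamma$ lies in each factor $a_p(J)$, and hence in all their Galois conjugates. These factors do not all coincide, because $a$ is not global and no nontrivial element of $\Omega$ preserves $J$. So $\gamma$ is central, and it is trivial because $U_p$ is small. Since $g^H(D_\nu)=0$, the term of $a$ tends to zero.

\smallskip
\emph{Step 4: passage to $\wt H$.} Let $\bar S$ be the union of $S$ and the real places, and let $K^S$ and $\wt K^S$ be the products of the hyperspecial subgroups of $H$ and $\wt H$ outside $\bar S$. The subgroup $N=H(F)\,j(\wt H(\A))\,K^S$ is normal, open and of finite index in $H(\A)$. Its cosets $Nx$ divide $H(F)\backslash H(\A)/K^S$ into pieces $X_x$. An element $y\in H(F_{\bar S})$ permutes these pieces, and it preserves one of them only if $y\in N$.

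Suppose that $y=\gamma\,j(\tilde y)\,k\in N$, and that the $S$-component of $y$ lies in the support of $f_n$. The class of $\gamma$ in $H^1(F,C)\subset F^\times/F^{\times2}$ is then trivial at $S$, and it has even valuation elsewhere. By (S1) it is trivial, so $y\in j(\wt H(F_{\bar S}))$. The same argument shows that $\tilde y\mapsto j(\tilde y)x$ induces a bijection
\[\wt H(F)\,C(F_{\bar S})\backslash\wt H(\A)/x\wt K^Sx^{-1}\longrightarrow X_x.\]
Thus $I^H_\nu(g^Hf_n1^S)$ is a fixed positive multiple of a sum of values of $I^{\wt H}_\nu$, taken at the conjugates of $((g^Hf_n)\circ j)\,1^S$ by the elements $x$. These conjugates have a stable cuspidal component, and they have the same stable orbital integrals. So the values are equal. We find that $I^H_\nu(g^Hf_n1^S)$ is a fixed positive multiple of
\[\sum_{c\in C(F_S)}I^{\wt H}_\nu\big((g^H\circ j)\cdot(\phi\otimes\phi'_n)(c\,\cdot)\cdot1^S\big).\]

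\smallskip
\emph{Step 5: the limit.} The terms with $c\in C(F)$ are all equal. If $c\notin C(F)$, then $|S|>1$, so $C\to J'$ is injective and the image of $c$ is not in $J'(F)$. The term of $c$ then tends to zero by Lemma \ref{lem:Jprime}. For $c=1$ we combine Lemmas \ref{lem:Jprime}, \ref{lem:Sp} and \ref{lem:arch}. Altogether we obtain
\[\lim_{n\to\infty}I^G_\lambda(gh_n)=\kappa''\sum_{\nu\in\mathcal N_1}b_\nu\,d_\nu\,e(\beta(\nu)),\qquad\kappa''\neq0.\]
In case (1), every $e(\beta)$ is $0$ or $-1$, and the term of $\nu_0$ is negative. In case (2), all $b_\nu$ are $1$. So the limit is nonzero, and the proposition follows from \eqref{eq:defect}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
The conditions are sufficient by Theorem \ref{thm:main}. Necessity in (1) is Proposition \ref{prop:fail}(1), applied to the length of a noncompact root in $\Sigma(\lambda)$.

For (2), suppose that $\mu$ is singular at every real place. Then $\mathcal B$ is not empty and $m=1$. Write $d(\beta)=d_\nu>0$ if $\beta=\beta(\nu)$. By Proposition \ref{prop:fail}(2), the formula fails for $\pi(u\lambda)$ whenever
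\[B(u)=\sum_{\beta\in\mathcal B}d(\beta)\,e(u\beta)\]
is nonzero. We have to find such an element $u\in W$.

Suppose that every $G_v$ is compact or quasisplit. Choose $u$ such that, at the noncompact places, all simple roots of the chamber of $u\lambda$ are noncompact. Then $e(u\beta)$ is a sign independent of $\beta$, so $B(u)\ne0$.

Otherwise the rank is at least $2$. Let $r_v$ be the proportion of compact roots of $G_v$. Since $W_v$ is transitive on roots, \eqref{eq:e} gives
\[\frac1{|W|}\sum_{u\in W}B(u)=\Big(\prod_v(2r_v-1)-\prod_vr_v\Big)\sum_{\beta\in\mathcal B}d(\beta).\]
In each subsystem of type $A_2$ at least one third of the roots are compact, and all roots lie in the same number of such subsystems. So $r_v\geq1/3$, and hence $|2r_v-1|\le r_v$. Equality $r_v=1/3$ means that there is no compact $A_2$. This happens only for $SU(2,1)$, $SU(2,2)$ and $Spin(4,4)$, which are quasisplit. At a place where $G_v$ is neither compact nor quasisplit we therefore have $1/3<r_v<1$, and so $|2r_v-1|<r_v$. The average is thus nonzero, and so is some $B(u)$.
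\end{proof}

\end{document}
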